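\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cL{{\mathcal L}}
\newcommand\cT{{\mathcal T}}
\newcommand\AG{{\mathfrak G}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fX{{\mathfrak X}}
\newcommand\bU{{\mathbf U}}
\newcommand\be{\beta}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\s{{\sigma}}
\newcommand\ve{\varepsilon}
\newcommand\ov{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[A Giambelli formula for the $K$-theory of $G/P$]
{A Giambelli formula for the $K$-theory of $G/P$ in all Lie types}
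\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be any semisimple complex Lie group, and let $G/P\to G/Q$ be a
projection whose fibers are type A flag varieties. We prove a
combinatorial formula which writes each Schubert class in the
equivariant $K$-theory of $G/P$ in terms of Schubert classes on $G/Q$
and stable Grothendieck polynomials of the tautological bundles on
$G/P$. This reduces the Giambelli problem for every $G/P$ to the
generalized Grassmannians and seven further spaces. In types B, C, and
D, we deduce splitting formulas for double Grothendieck polynomials and
intrinsic formulas, with alternating signs, for the structure sheaves of
symplectic and orthogonal degeneracy loci. This answers a question of
Tamvakis.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A formula for a Schubert class on a partial flag variety $G/P$ is {\em
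intrinsic} if each of its terms is built from classes which are defined
on $G/P$ itself. Schubert and Grothendieck polynomials are not of this
kind, since their variables come from a complete flag. Tamvakis
\cite{T1} found intrinsic formulas in the equivariant cohomology of all
classical $G/P$ spaces, and in \cite{T3} he recorded as open the problem
of extending them to $K$-theory. A general solution was known in type A
only, by the work of Buch, Kresch, Tamvakis, and Yong \cite{BKTY}. In
this article we extend the formulas of \cite{T1} to $K$-theory, by a
method which applies to every root system.

A {\em string} is a connected subdiagram of type A in the Dynkin diagram
of $G$. If the Levi factor of $Q\supset P$ is obtained from that of $P$
by completing a string, then $G/P$ is a bundle over $G/Q$ of flags
$E_0\supset E_1\supset\cdots\supset E_p$. In ordinary $K$-theory, our
main result (Theorem \ref{main}) reads
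\begin{equation}
\label{intro}
\cO^w=\sum_{\zeta,\la}(-1)^{\ell(\zeta)+|\la|-\ell(w)}\,e^w_{\zeta,\la}\,
\cO^\zeta\,G_{\la^1}(E_0/E_1)\cdots G_{\la^p}(E_{p-1}/E_p).
\end{equation}
Here the $\cO^\zeta$ are Schubert classes on $G/Q$, the $G_{\la^j}$ are
stable Grothendieck polynomials, and $e^w_{\zeta,\la}$ counts sequences
of increasing tableaux together with leaves of explicit trees. The
theorem holds equivariantly, with weights on the leaves. In the
exceptional types it appears to be new even in cohomology.

In types B, C, and D the trees do not depend on the rank. This gives a
splitting theorem for the double Grothendieck polynomials of Kirillov
and Naruse \cite{KN} (Theorem \ref{split}) and a formula for degeneracy
loci (Corollary \ref{loci}). The Grassmannian polynomials which occur
there are the $K$-theoretic theta and eta polynomials. They are given by
set-valued tableaux in \cite{T3}, and in types B and C by sums of
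Pfaffians in \cite{HIMN1, HIMN2}; see also \cite{A}.

Our trees are defined by transition equations. Such equations go back to
Lascoux and Sch\"utzenberger \cite{LS} in type A and Billey \cite{Bi} in
types B, C, and D. Their $K$-theoretic versions are due to Lascoux
\cite{L} and, recently, to Marberg \cite{M}, whose paper is the closest
to this one. Marberg derived his equations from the Chevalley formula of
Lenart and Postnikov \cite{LP} and used them to expand the $K$-theoretic
Stanley functions, which corresponds to the maximal isotropic
Grassmannians in (\ref{intro}). We start from the same Chevalley
formula, and for the classical groups with their usual string,
Proposition \ref{trans} is a form of Marberg's equation. The idea of
stopping a transition tree early in order to split Schubert classes is
taken from \cite{T1}. The earlier arguments use signed permutations and
a limit of infinite rank, in which variables can be set equal to zero.
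We replace the former by a general property of the Bruhat order (Lemma
\ref{child}), and the latter by a degree bound which holds in finite
rank (Proposition \ref{tree}).

Three limitations should be mentioned. In the exceptional types, the
classes $\cO^\zeta$ which remain after the reduction are taken as
building blocks. As in \cite{T1}, one of the two flags in Corollary
\ref{loci} must contain a maximal isotropic subbundle. Finally,
\cite{T3} also asks for $K$-theoretic versions of the raising operator
formulas of \cite{T2} for amenable elements, and we do not treat these.

Section \ref{prelims} fixes notation and states the results that we
quote. Sections \ref{sectrans} and \ref{secgiam} prove the transition
equations and the Giambelli formula for an arbitrary group, and Section
\ref{secclass} concerns types B, C, and D.

\section{Preliminaries}
\label{prelims}

\subsection{Weyl groups and Schubert classes}

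Let $G$ be a simply connected semisimple complex Lie group, with
opposite Borel subgroups $B$ and $B^-$, maximal torus $T=B\cap B^-$,
weight lattice $\Lambda$, simple roots $\Delta$, and Weyl group $W$. An
{\em inversion} of $w\in W$ is a positive root $\ga$ such that $w\ga<0$,
and a {\em descent} is an inversion which lies in $\Delta$. We call $v$
a {\em right factor} of $w$ if $\ell(wv^{-1})+\ell(v)=\ell(w)$. In this
case each inversion of $v$ is an inversion of $w$.

A subset $I\subset\Delta$ determines a root subsystem $\Phi_I$, a
subgroup $W_I$, and a parabolic subgroup $P_I\supset B$. Let $W^I$ be
the set of elements with no descent in $I$. Every $w$ has a unique
reduced factorization $w=w^Iw_I$ with $w^I\in W^I$ and $w_I\in W_I$.

The idCoxeter algebra of $W$ over $\Z[\be]$ has generators $\pi_s$, for
$s$ a simple reflection, which satisfy the braid relations and
$\pi_s^2=\be\pi_s$. It has a basis $\{\pi_w\}$, and $\langle
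h,w\rangle$ denotes the coefficient of $\pi_w$ in $h$. The {\em Hecke
product} $w=u\circ v$ is defined by
$\pi_u\pi_v=\be^{\ell(u)+\ell(v)-\ell(w)}\pi_w$. Note that $v$ is then a
right factor of $w$, and $u^{-1}$ is a right factor of $w^{-1}$. We set
$\be=-1$ whenever we work in a Grothendieck ring.

Let $\cO^w\in K_T(G/B)$ be the class of the structure sheaf of
$\ov{B^-wB/B}$. We regard $K_T(G/P_I)$ as the subring of $K_T(G/B)$ with
$R(T)$-basis $\{\cO^w : w\in W^I\}$. For $\la\in\Lambda$, let $e^\la\in
R(T)$ be the corresponding character and $\cL_\la$ the class of the line
bundle $G\times^B{\mathbb C}_{-\la}$. For $\al\in\Delta$, the Demazure
operator $\partial_\al$ is push-forward to $G/P_{\{\al\}}$ followed by
pullback. It sends $\cO^w$ to $\cO^{ws_\al}$ if $\al$ is a descent of
$w$, and fixes $\cO^w$ otherwise \cite{KK}.

\subsection{Grothendieck polynomials and increasing tableaux}

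In the idCoxeter algebra of the symmetric group $S_m$, put
$A_i(t):=(1+t\pi_{m-1})\cdots(1+t\pi_i)$. Following \cite{FK}, the
Grothendieck polynomial and the stable Grothendieck polynomial of
$\s\in S_m$ are
\begin{equation}
\label{defG}
\AG_\s:=\langle A_1(x_1)\cdots A_{m-1}(x_{m-1}),\s\rangle,
\qquad
G_\s:=\langle A_1(x_1)A_1(x_2)\cdots,\s\rangle .
\end{equation}
For $\be=-1$, the $\AG_\s$ form a $\Z$-basis of the span of the
monomials $x_1^{c_1}\cdots x_{m-1}^{c_{m-1}}$ with $c_i\leq m-i$. We
call these monomials {\em standard}. The operator
\begin{equation}
\label{isobaric}
\partial_if:=\frac{(1-x_{i+1})f-(1-x_i)s_if}{x_i-x_{i+1}}
\end{equation}
sends $\AG_\s$ to $\AG_{\s s_i}$ if $\s(i)>\s(i+1)$, and fixes $\AG_\s$
otherwise.

Let $G_\la$ be the stable Grothendieck polynomial of a partition $\la$
\cite{Bu}. An {\em increasing tableau} $U$ is a filling of a Young
diagram $\sh(U)$ by positive integers which increase strictly along rows
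and down columns. Let $|U|$ be its number of boxes, and let $\s(U)$ be
the Hecke product of the $s_i$, where $i$ runs over the entries of $U$
read from right to left in each row, starting with the top row. By
\cite[Thm.\ 1]{BKSTY}, we have
\begin{equation}
\label{hecke}
G_\s=\sum_{\s(U)=\s}\be^{|U|-\ell(\s)}G_{\sh(U)}.
\end{equation}

Given a sequence $\fa : a_0<a_1<\cdots<a_p$ of nonnegative integers, set
$X_j:=(x_{a_{j-1}+1},\ldots,x_{a_j})$. An {\em $\fa$-tableau} is a
sequence $\bU=(U_1,\ldots,U_p)$ of increasing tableaux, possibly empty,
such that the entries of $U_j$ exceed $a_{j-1}$. We put
$|\bU|:=\sum_j|U_j|$ and $\s(\bU):=\s(U_1)\circ\cdots\circ\s(U_p)$. The
next result is the type A splitting formula of \cite{BKTY, BKSTY}; we
recall the argument in order to fix conventions.

\begin{lemma}
\label{typeA}
If $a_0=0$ and all descent positions of $\s$ are among $a_1,\ldots,a_p$,
then
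\[
\AG_\s=\sum_{\bU}\be^{|\bU|-\ell(\s)}\prod_{j=1}^pG_{\sh(U_j)}(X_j),
\]
summed over all $\fa$-tableaux $\bU$ with $\s(\bU)=\s$.
\end{lemma}
\begin{proof}
Multiplying the first product in (\ref{defG}) on the right by $1+t\pi_i$
does not change the coefficient of $\pi_\s$ when $i$ is not a descent
position of $\s$. We may therefore drop the factors $A_i(x_i)$ with
$i>a_p$. Let $a=a_{j-1}+1$ and $b=a_j$. The commutation relations give
\[
A_a(x_a)A_a(x_{a+1})\cdots A_a(x_b)=A_a(x_a)A_{a+1}(x_{a+1})\cdots A_b(x_b)\,h,
\]
where $h$ is a product of factors $1+t\pi_i$ with $a\leq i<b$. Since $h$
commutes with $A_i(t)$ for $i>b$, we may replace each $A_i(x_i)$ with
$x_i\in X_j$ by $A_{a_{j-1}+1}(x_i)$. Now apply (\ref{hecke}) to each
block.
\end{proof}

\subsection{Strings}
\label{strings}

A {\em string} is a set $J=\{\al_1,\ldots,\al_{m-1}\}$ of simple roots
which form, in this order, a Dynkin diagram of type $\text{A}_{m-1}$. It
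may be attached to the rest of the diagram in any way. We identify $W_J$
with $S_m$, and let $J^\perp$ be the set of simple roots orthogonal to
$J$. Let $\chi_m$ be the fundamental weight dual to $\al_{m-1}$, and
define $\chi_i:=\chi_{i+1}-\al_i$ for $i<m$. The group $S_m$ permutes
the $\chi_i$, and the reflection in the root $\chi_j-\chi_i$ is the
transposition $t_{ij}$.

The weight spaces of weights $\chi_1,\ldots,\chi_m$ in the irreducible
$G$-module of highest weight $\chi_m$ span a $P_J$-submodule of
dimension $m$. This defines a vector bundle $E$ on $G/P_J$ whose
complete flag bundle is $G/B$. The tautological subbundle of corank $a$
corresponds to the weights $\chi_i$ with $i>a$. Set
\[
x_i:=1-\cL_{\chi_i}\in K_T(G/B).
\]
By the projective bundle theorem, the standard monomials form a basis of
$K_T(G/B)$ over $K_T(G/P_J)$, and hence so do the $\AG_\s$. The operator
$\partial_{\al_i}$ is linear over $K_T(G/P_J)$ and acts on polynomials
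in the $x_j$ by (\ref{isobaric}), so we denote it by $\partial_i$.
Define the $K_T(G/P_J)$-linear map
\[
\eta:K_T(G/B)\to K_T(G/P_J)
\]
by taking the coefficient of $1$ in the basis of standard monomials. We
have $\eta(\AG_\s)=0$ for $\s\neq1$. In general, $\eta$ is not a ring
homomorphism.

For a vector bundle $V$ which is filtered by line bundles $L_i$, we let
$G_\la(V)$ be the value of $G_\la$ at the classes $1-[L_i^*]$. This
extends to all bundles by the splitting principle.

\subsection{The Chevalley formula}

A {\em wall} is a hyperplane $H_{\ga,c}:=\{\xi :
\langle\xi,\ga^\vee\rangle=-c\}$ in $\Lambda\otimes{\mathbb R}$, where
$\ga$ is a positive root and $c\in\Z$. The reflection in $H=H_{\ga,c}$
is the map $\rho_H(\xi)=s_\ga\xi-c\ga$. For an affine map
$g\in\Lambda\rtimes W$ with linear part $\ov{g}\in W$ and a weight $\xi$,
define
\[
B_H(g):=\begin{cases} g\rho_H & \text{if $\ell(\ov{g}s_\ga)=\ell(\ov{g})+1$},\\
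0 & \text{otherwise},\end{cases}
\qquad\quad
\ev_\xi(g):=e^{g(\xi)}\cO^{\ov{g}},
\]
and extend both maps linearly to $\Z[\Lambda\rtimes W]$. Observe that
$B_H^2=0$.

Fix a general point $\xi_0$ of the dominant chamber, very close to the
origin. Given $\la\in\Lambda$, let $H_1,\ldots,H_N$ be the walls crossed
in succession by the segment from $\xi_0$ to $\xi_0-\la$. If
$H_j=H_{\ga,c}$, let $\delta_j=\pm1$ be the sign of
$\langle\la,\ga^\vee\rangle$. The formula of Lenart and Postnikov
\cite[Thm.\ 6.1]{LP}, stated for opposite Schubert varieties, says that
\begin{equation}
\label{chev}
\cL_\la\cdot\ev_0(f)=
\ev_{-\la}\bigl((1+\delta_NB_{H_N})\cdots(1+\delta_1B_{H_1})f\bigr)
\end{equation}
for every $f\in\Z[\Lambda\rtimes W]$.

\section{Transition equations in all Lie types}
\label{sectrans}

Throughout this section, $J$ is a fixed string. Let $1\leq r<m$. The
weight $\chi_r$ is conjugate under $W_J$ to the dominant weight
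$\chi_m$, and $W_J$ permutes the positive roots outside $\Phi_J$.
Therefore the only positive roots $\ga$ with
$\langle\chi_r,\ga^\vee\rangle<0$ are the roots $\chi_j-\chi_r$ for
$j>r$, and for these the pairing equals $-1$.

\begin{defn}
Let $\Gamma_r$ be the list of all pairs $(\ga,c)$ with $\ga$ a positive
root and $c$ an integer such that $0\leq
c<\langle\chi_r,\ga^\vee\rangle$, arranged in decreasing order of the
numbers
\begin{equation}
\label{time}
\bigl(c+\langle\xi_0,\ga^\vee\rangle\bigr)/\langle\chi_r,\ga^\vee\rangle.
\end{equation}
An {\em $r$-chain} from $v\in W$ is a sublist
$C=((\ga_1,c_1),\ldots,(\ga_d,c_d))$ of $\Gamma_r$, possibly empty, such
that $v_j:=vs_{\ga_1}\cdots s_{\ga_j}$ has length $\ell(v)+j$ for each
$j\in[0,d]$. We put
\[
|C|:=d,\qquad v_C:=v_d,\qquad \mu(C):=v\chi_r-\sum_{j=1}^dc_j\,v_{j-1}\ga_j.
\]
\end{defn}

Suppose that $w\in W$ has a descent in $J$. Let $r$ be the last descent
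position of the permutation $w_J$, let $l>r$ be maximal such that
$w_J(l)<w_J(r)$, and set $v:=wt_{rl}$. We call $(r,l)$ the {\em index}
of $w$. Then $\ell(v)=\ell(w)-1$, and
\begin{equation}
\label{pattern}
v_J(r+1)<\cdots<v_J(l-1)<v_J(r)<v_J(l)<\cdots<v_J(m).
\end{equation}

\begin{prop}
\label{trans}
With the above notation, we have
\begin{equation}
\label{transeq}
\cO^w=\cO^v-(1-x_r)\sum_C(-1)^{|C|}e^{\mu(C)}\,\cO^{v_C}
\end{equation}
in $K_T(G/B)$, summed over all $r$-chains $C$ from $v$.
\end{prop}
\begin{proof}
Consider the path $\xi_0-t\chi_r$ for $0\leq t\leq1$. For
$(\ga,c)\in\Gamma_r$, it crosses $H_{\ga,c}$ at the time (\ref{time}).
Let $H_1,\ldots,H_D$ be these walls in the order of crossing, which is
opposite to the order of $\Gamma_r$. The other walls that it crosses are
$H'_j:=H_{\chi_j-\chi_r,-1}$ for $j>r$, at the times
$1-\langle\xi_0,(\chi_j-\chi_r)^\vee\rangle$. As $\xi_0$ is small and
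dominant, these come last, in the order $H'_m,\ldots,H'_{r+1}$.

We apply (\ref{chev}) with $\la=\chi_r$ and
$f=(1-B_{H_1})\cdots(1-B_{H_D})v$. Since $(1+B_H)(1-B_H)=1$, the result
is
\begin{equation}
\label{mid}
(1-x_r)\ev_0(f)=\ev_{-\chi_r}\bigl((1-B_{H'_{r+1}})\cdots(1-B_{H'_m})v\bigr).
\end{equation}
Expanding $f$ gives
$\ev_0(f)=\sum_C(-1)^{|C|}e^{\mu(C)-v\chi_r}\cO^{v_C}$.

By (\ref{pattern}), the only $j>r$ with $\ell(vt_{rj})=\ell(v)+1$ is
$j=l$. The operators applied after $B_{H'_l}$ have $r<j<l$, and for such
$j$ we have $\ell(wt_{rj})<\ell(w)$. The argument of $\ev_{-\chi_r}$ in
(\ref{mid}) is therefore $v-v\rho_{H'_l}$. The wall $H'_l$ contains
$-\chi_r$, so the right hand side of (\ref{mid}) equals
$e^{-v\chi_r}(\cO^v-\cO^w)$. This proves (\ref{transeq}).
\end{proof}

\begin{lemma}
\label{child}
Let $u=v_C$ for an $r$-chain $C$ from $v$. Then
$u_J(r+1)<\cdots<u_J(m)$ and $u_J(r)<u_J(l)$. Moreover, each descent of
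$u$ in $J^\perp$ is a descent of $w$.
\end{lemma}
\begin{proof}
Let $K:=\{\al_r,\ldots,\al_{m-1}\}\cup J^\perp$. We have
$\langle\chi_r,\ga^\vee\rangle\leq0$ for every positive root
$\ga\in\Phi_K$, so none of the roots $\ga_j$ in $C$ lies in $\Phi_K$.

Form a reduced word for $v_j$ by concatenating reduced words for
$(v_j)^K$ and $(v_j)_K$. By the strong exchange property, deleting one
letter gives a reduced word for $v_{j-1}=v_js_{\ga_j}$. This letter does
not belong to the second part, because $s_{\ga_j}\notin W_K$. Hence
$(v_j)_K$ is a right factor of $v_{j-1}$. The inversions of $(v_j)_K$
are exactly the inversions of $v_j$ in $\Phi_K$, so these are inversions
of $v_{j-1}$ as well.

It follows that each inversion of $u$ in $\Phi_K$ is an inversion of
$v$. The assertions now follow from (\ref{pattern}) and the fact that
$v$ and $w$ agree on $J^\perp$.
\end{proof}

\begin{defn}
The {\em transition tree} $\cT_J(w)$ is a rooted tree with nodes labeled
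by elements of $W$ and root $w$. If $w\in W^J$, it has no other nodes.
Otherwise, for each $r$-chain $C$ from $v$, we join $w$ by an edge to
the root of a copy of $\cT_J(v_C)$. This edge has weight $e^{\mu(C)}$ if
$C$ is nonempty, and $e^{\mu(C)}-1$ if $C$ is empty. The weight
$\wt(\zeta)$ of a leaf $\zeta$ is the product of the weights on the path
from the root to $\zeta$. The {\em pruned tree} $\ov{\cT}_J(w)$ is
defined in the same way, using only nonempty chains. By a leaf of either
tree we mean a node labeled by an element of $W^J$, and we use the same
letter for a leaf and its label.
\end{defn}

By Lemma \ref{child}, a child of $w$ is either a leaf or has
lexicographically smaller index than $w$. Hence $\cT_J(w)$ is finite.
When the torus action is forgotten, $\wt(\zeta)$ becomes $1$ for the
leaves of $\ov{\cT}_J(w)$ and $0$ for all other leaves.

\begin{example}
Let $G$ be of type $\text{G}_2$ and $J=\{\al\}$, with $\al$ the long
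simple root. Then $G/P_J$ is a five dimensional quadric, with Schubert
classes indexed by $1=\zeta_0<\zeta_1<\cdots<\zeta_5$. Write
$\zeta_j=\zeta_{j-1}s_{\ga_j}$. The numbers
$\langle\chi_1,\ga_j^\vee\rangle$ are $3,2,3,1,0$, and the roots in
$\Gamma_1$ appear in the order
\[
\ga_3,\ \ga_1,\ \ga_2,\ \ga_3,\ \ga_1,\ \ga_4,\ \ga_3,\ \ga_2,\ \ga_1.
\]
For $w=s_\al$ we have $v=1$, and the chains are the sublists with roots
$\ga_1,\ldots,\ga_d$. Thus, in $K(G/B)$,
\[
\cO^{s_\al}=x_1+(1-x_1)\bigl(3\,\cO^{\zeta_1}-3\,\cO^{\zeta_2}
+2\,\cO^{\zeta_3}-\cO^{\zeta_4}\bigr).
\]
The last factor is the class of a cubic section of the quadric, in
agreement with the relation $\cL_{\chi_1+\chi_2}=[\cO(3)]$.
\end{example}

\section{Giambelli formula in all Lie types}
\label{secgiam}

We keep the string $J$ fixed. The following is a finite rank analogue of
the factorizations which underlie the polynomials of \cite{KN} and
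\cite{LLS}, with $\eta(\cO^u)$ in the role of a Stanley function.

\begin{prop}
\label{factor}
For every $w\in W$, we have
\[
\cO^w=\sum_{u\circ\s=w}(-1)^{\ell(u)+\ell(\s)-\ell(w)}\,\eta(\cO^u)\,\AG_\s,
\]
summed over all $u\in W$ and $\s\in W_J$ with $u\circ\s=w$.
\end{prop}
\begin{proof}
In the idCoxeter algebra of $W$ with coefficients in $K_T(G/B)$, set
\[
{\mathbf O}:=\sum_{w\in W}\cO^w\pi_w,\qquad
{\mathbf G}:=\sum_{\s\in W_J}\AG_\s\pi_\s,\qquad
{\mathbf D}:={\mathbf O}-\eta({\mathbf O})\,{\mathbf G},
\]
where operators act on the coefficients. We must show that ${\mathbf
D}=0$. The action of $\partial_i$ on the $\cO^w$ and the $\AG_\s$
amounts to the equations $\partial_i{\mathbf O}={\mathbf O}(1+\pi_i)$
and $\partial_i{\mathbf G}={\mathbf G}(1+\pi_i)$. Therefore
$\partial_i{\mathbf D}={\mathbf D}(1+\pi_i)$. Moreover $\eta({\mathbf
D})=0$, as $\eta({\mathbf G})=1$. Hence each coefficient $f$ of
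${\mathbf D}$ satisfies $\eta(\partial_{i_1}\cdots\partial_{i_d}f)=0$
for all $i_1,\ldots,i_d$.

Write $f=\sum_\tau f_\tau\AG_\tau$ with $f_\tau\in K_T(G/P_J)$. If
$f\neq0$, choose $\s$ of minimal length with $f_\s\neq0$, and let
$i_1\cdots i_d$ be a reduced word for $\s$. The operator
$\partial_{i_1}\cdots\partial_{i_d}$ sends each $\AG_\tau$ to some
$\AG_{\tau'}$, and when $\ell(\tau)\geq d$ we have $\tau'=1$ if and only
if $\tau=\s$. Thus $f_\s=\eta(\partial_{i_1}\cdots\partial_{i_d}f)=0$, a
contradiction.
\end{proof}

\begin{prop}
\label{tree}
For every $w\in W$, we have
\[
\eta(\cO^w)=\sum_\zeta(-1)^{\ell(\zeta)-\ell(w)}\wt(\zeta)\,\cO^\zeta,
\]
summed over all leaves $\zeta$ of $\cT_J(w)$.
\end{prop}
\begin{proof}
If $w\in W^J$, then $\eta(\cO^w)=\cO^w$. Otherwise let $(r,l)$ be the
index of $w$, and let $u=v_C$ be a child of $w$. We claim that
$\eta(x_r\cO^u)=0$. By Proposition \ref{factor}, it suffices to prove
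that $\eta(x_r\AG_\s)=0$ for each right factor $\s\in W_J$ of $u$. Lemma
\ref{child} shows that such a $\s$ has no descent position greater than
$r$, and that $\s(r)<\s(m)$.

Consider a term in the expansion of the first product in (\ref{defG})
which contributes to $\AG_\s$. Its last letter is a descent position of
$\s$, so it takes no letters from the factors $A_i(x_i)$ with $i>r$. If
it took all $m-r$ letters of $A_r(x_r)$, then $s_{m-1}\cdots s_r$ would
be a right factor of $\s$, forcing $\s(r)>\s(m)$. Therefore $\AG_\s$ has
degree less than $m-r$ in $x_r$. It follows that $x_r\AG_\s$ is a
combination of nonconstant standard monomials, which proves the claim.

The claim includes the case $u=v$. Applying $\eta$ to (\ref{transeq})
now gives
\[
\eta(\cO^w)=-\bigl(e^{\mu(\emptyset)}-1\bigr)\eta(\cO^v)
+\sum_{C\neq\emptyset}(-1)^{|C|-1}e^{\mu(C)}\eta(\cO^{v_C}).
\]
Since $\ell(v_C)-\ell(w)=|C|-1$, the result follows by induction on the
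size of the tree.
\end{proof}

Let $I$ be any subset of $J\cup J^\perp$, and set $P:=P_I$ and
$Q:=P_{I\cup J}$. Write $J\smallsetminus
I=\{\al_{a_1},\ldots,\al_{a_p}\}$, and let $\fa$ be the sequence
$0=a_0<a_1<\cdots<a_p$. The bundle $E$ descends to $G/Q$, and $G/P$ is
the bundle of flags
\[
E=E_0\supset E_1\supset\cdots\supset E_p
\]
in which $E_j$ has corank $a_j$. We have
$G_\la(E_{j-1}/E_j)=G_\la(X_j)$ for each $j$.

\begin{thm}
\label{main}
For every $w\in W^I$, we have
\begin{equation}
\label{maineq}
\cO^w=\sum_{u,\bU,\zeta}(-1)^{\ell(\zeta)+|\bU|-\ell(w)}\wt(\zeta)\,\cO^\zeta
\prod_{j=1}^pG_{\sh(U_j)}(E_{j-1}/E_j)
\end{equation}
in $K_T(G/P)$. The sum is over all $u\in W$ and $\fa$-tableaux $\bU$
with entries less than $m$ such that $u\circ\s(\bU)=w$, and all leaves
$\zeta$ of $\cT_J(u)$. Every $\cO^\zeta$ which occurs is a Schubert
class on $G/Q$.
\end{thm}
\begin{proof}
Suppose that $u\circ\s=w$ with $\s\in W_J$. As $\s$ is a right factor of
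$w$, its descent positions are among $a_1,\ldots,a_p$. We obtain
(\ref{maineq}) by substituting Lemma \ref{typeA} and Proposition
\ref{tree} into Proposition \ref{factor}.

If $\al\in J^\perp$ is a descent of $u$, then $w\circ s_\al=u\circ
s_\al\circ\s=w$, so $\al$ is a descent of $w$. Thus $u$ has no descent
in $I\cap J^\perp$. By Lemma \ref{child}, the same holds for all nodes
of $\cT_J(u)$, and hence its leaves lie in $W^{I\cup J}$.
\end{proof}

\begin{cor}
Equation {\em (\ref{intro})} holds in $K(G/P)$, where $e^w_{\zeta,\la}$
is the number of triples consisting of an element $u\in W$, an
$\fa$-tableau $\bU$ of shape $\la=(\la^1,\ldots,\la^p)$ with
$u\circ\s(\bU)=w$, and a leaf of $\ov{\cT}_J(u)$ with label $\zeta$.
\end{cor}

The terms of (\ref{intro}) with $\ell(\zeta)+|\la|=\ell(w)$ give a
positive formula in the cohomology of $G/P$, with Schur polynomials in
place of the $G_{\la^j}$.

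Now let $G$ be simple and $P$ be any parabolic subgroup containing $B$.
Call a simple root {\em marked} if it is not a root of the Levi factor
of $P$. We number the exceptional Dynkin diagrams as in Bourbaki.

\begin{cor}
\label{reduce}
Repeated use of {\em (\ref{maineq})} writes every Schubert class in
$K_T(G/P)$ in terms of stable Grothendieck polynomials of homogeneous
vector bundles on $G/P$ and Schubert classes on a single space $G/Q$.
Here $Q=G$ in type {\em A}. In the other types $Q$ is maximal (if $P\neq
G$), or else $G/Q$ is one of the seven spaces with marked nodes
$\{1,4\}$ in type ${\rm F}_4$, or $\{1,j\}$ for $6\leq j\leq n$ in type
${\rm E}_n$. In $K(G/P)$, the signs in the resulting formula alternate
with the degree.
\end{cor}
\begin{proof}
Let $S$ be the set of marked nodes. Suppose that $S'\subset S$ is such
that each connected component of $\Delta\smallsetminus S'$ which meets
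$S$ is a string. The neighbors of such a component lie in $S'$, so
Theorem \ref{main} applies to these components one after another, and we
end with $Q=P_{\Delta\smallsetminus S'}$.

In type A, take $S'=\emptyset$. In types B, C, and D, take a marked node
as close as possible to the end of the diagram which carries the double
bond or the fork. In type $\text{G}_2$, take any marked node. In type
$\text{F}_4$, take node $2$ or $3$ if one of them is marked; otherwise
take $S'=S\subset\{1,4\}$. In type $\text{E}_n$, take one of the nodes
$2,3,4,5$ if one of them is marked. Otherwise let $S'$ consist of node
$1$, if it is marked, and the least marked node $j\geq6$, if there is
one.
\end{proof}

\section{Splitting and degeneracy locus formulas in types B, C, and D}
\label{secclass}

\subsection{Double Grothendieck polynomials}

Fix one of the types B, C, D, and let $W_n$ be its Weyl group of rank
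$n$, realized by signed permutations with $\ov{i}:=-i$. The simple
reflections are the $s_i$ for $1\leq i<n$, with roots $\ve_{i+1}-\ve_i$,
together with $s_0$ in types B and C (with root $\ve_1$ and $2\ve_1$,
respectively) or $s_\Box$ in type D (with root $\ve_1+\ve_2$). Set
$W_\infty:=\bigcup_nW_n$. The group $W_0$ is trivial, and so is $W_1$ in
type D.

Define $A_i(t)$ as before with $m=n$, and let $A'_i(t)$ be the product
of the same factors in reverse order. Let $M(t)$ denote
\[
A_1(t)(1+t\pi_0)A'_1(t),\qquad A_1(t)(1+t\pi_0)^2A'_1(t),\qquad
A_1(t)(1+t\pi_\Box)A'_2(t)
\]
in types B, C, and D, respectively. The double Grothendieck polynomial
\cite{KN} of $w\in W_n$ is
\[
\AG_w(Z;X,Y):=\langle A'_{n-1}(y_{n-1})\cdots A'_1(y_1)\,M(z_1)M(z_2)\cdots
A_1(x_1)\cdots A_{n-1}(x_{n-1}),w\rangle.
\]
It is symmetric in $Z$, independent of $n$, and homogeneous of degree
$\ell(w)$ if $\be$ is given degree $-1$. Put
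$\AG_w(Z;X):=\AG_w(Z;X,0)$.

For $v\in W_n$, let $f|_v$ be the result of setting $\be=-1$ and
\[
x_i=1-e^{-v\ve_i},\qquad y_i=1-e^{\ve_i},\qquad
z_i=\begin{cases}1-e^{-\ve_i} & \text{if $\ov{i}$ is an entry of $v$},\\
0 & \text{otherwise}\end{cases}
\]
in $f$ for $i\leq n$, and all other variables equal to zero. The
geometric meaning of the polynomials \cite[Sec.\ 6]{KN} is the
following.

\medskip
\noindent
$(*)$ \ {\em For $v,w\in W_n$, the restriction of $\cO^w$ to the fixed
point $vB$ is $\AG_w(Z;X,Y)|_v$.}

\subsection{The splitting theorem}

Fix $k\geq0$. In rank $N\gg k$, we use the string $J$ formed by the
roots of $s_{k+1},\ldots,s_{N-1}$, for which $\chi_i=\ve_{k+i}$. From
now on we add $k$ to all positions, tableau entries, and subscripts of
$x$ variables in Sections \ref{sectrans} and \ref{secgiam}. An element
is {\em $k$-Grassmannian} if it has no descent in $J$ or among the
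simple roots of $W_k$.

The index $(r,l)$ of $w$ consists of the largest $r>k$ with
$w_r>w_{r+1}$ and the largest $l$ with $w_l<w_r$. Let $\ov{t}_{ir}$ be
the reflection in $\ve_i+\ve_r$, so that $\ov{t}_{rr}$ is a sign change.
By (\ref{time}), the reflections in $\Gamma_r$ in type C are
\begin{equation}
\label{list}
\ov{t}_{Nr},\ldots,\ov{t}_{r+1,r},\ \ov{t}_{r-1,r},\ldots,\ov{t}_{1r},\
\ov{t}_{rr},\ t_{1r},\ldots,t_{r-1,r},
\end{equation}
all with $c=0$. In type D, the reflection $\ov{t}_{rr}$ is omitted. In
type B, a second copy of $\ov{t}_{rr}$, with $c=1$, is placed at the
front.

\begin{lemma}
\label{stable}
For $w\in W_\infty$, the weighted tree $\cT_J(w)$ is independent of $N$
for large $N$.
\end{lemma}
\begin{proof}
Suppose that $w\in W_n$ has index $(r,l)$, so that $r<n$ and $v\in W_n$.
We claim that no chain from $v$ uses $\ov{t}_{ir}$ with $i\geq n+2$. By
(\ref{list}), the first such reflection would be applied to an element
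$v'\in W_n$. As $\ell(v'\ov{t}_{ir})=\ell(v')+1$, the subgroup generated
by $W_n$ and one further simple reflection would contain $\ov{t}_{ir}$.
This is impossible, since $\ov{t}_{ir}$ involves both $s_n$ and
$s_{n+1}$.

Thus the children of $w$ and the weights of their edges are the same for
all $N>n$. The resulting tree in $W_\infty$ is finitely branching, and
the index decreases along its edges. It is therefore finite, and
contained in $W_N$ for large $N$.
\end{proof}

We write $\cT^k(w)$ for this tree and $\ov{\cT}{}^k(w)$ for its pruned
version. Consider two sequences
\[
\fa : k=a_0<a_1<\cdots<a_p
\quad\text{and}\quad
\fb : 0=b_0<b_1<\cdots<b_q,
\]
and set $Y_j:=(y_{b_{j-1}+1},\ldots,y_{b_j})$. We say that $w$ is {\em
compatible} with $\fa$ if it has no descent among the simple roots of
$W_{a_0}$, and each $i>a_0$ with $w_i>w_{i+1}$ belongs to $\fa$.

\begin{thm}
\label{split}
Suppose that $w\in W_\infty$ is compatible with $\fa$ and $w^{-1}$ is
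compatible with $\fb$. Then
\begin{equation}
\label{spliteq}
\AG_w(Z;X,Y)=\sum\be^{\ell(\zeta)+|\bU|+|\bU'|-\ell(w)}\,\AG_\zeta(Z;X)
\prod_{j=1}^pG_{\sh(U_j)}(X_j)\prod_{j=1}^qG_{\sh(U'_j)}(Y_j).
\end{equation}
The sum is over all $u\in W_\infty$, $\fa$-tableaux $\bU$, and
$\fb$-tableaux $\bU'$ such that
\[
\s(\bU')^{-1}\circ u\circ\s(\bU)=w,
\]
and all leaves $\zeta$ of $\ov{\cT}{}^k(u)$. It is finite, and every
$\zeta$ which occurs is $k$-Grassmannian.
\end{thm}
\begin{proof}
If $w\in W_n$, then $u\in W_n$ and all tableau entries are less than
$n$, so the sum is finite by Lemma \ref{stable}. By homogeneity we may
take $\be=-1$.

For any $w$ compatible with $\fa$, define
\[
f:=\AG_w(Z;X,Y)-\sum(-1)^{\ell(\zeta)+|\bU|-\ell(w)}\wt(\zeta)\,
\AG_\zeta(Z;X,Y)\prod_jG_{\sh(U_j)}(X_j).
\]
Here the sum is over $u\circ\s(\bU)=w$ and the leaves $\zeta$ of
$\cT^k(u)$, and we replace $e^{\ve_i}$ by $1-y_i$ in $\wt(\zeta)$. By
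Theorem \ref{main}, Lemma \ref{stable}, and $(*)$, the leaves are
$k$-Grassmannian, and $f|_v=0$ for all large $N$ and all $v\in W_N$.

Choose $n$ so that $f$ involves no $x_i$ or $y_i$ with $i>n$. For a
large even integer $d$, take $v\in W_{2n+d}$ with $v_i=n+i$ for $i\leq
n$, and with negative entries $-(2n+1),\ldots,-(2n+d)$. The substitution
$|_v$ sends $x_1,\ldots,x_n$, $y_1,\ldots,y_n$, and $d$ of the $z$
variables to algebraically independent elements. As $f$ is symmetric in
$Z$ and $d$ is arbitrarily large, we conclude that $f=0$. Setting $Y=0$
yields
\begin{equation}
\label{single}
\AG_w(Z;X)=\sum(-1)^{\ell(\zeta)+|\bU|-\ell(w)}\AG_\zeta(Z;X)
\prod_jG_{\sh(U_j)}(X_j),
\end{equation}
summed over $u\circ\s(\bU)=w$ and the leaves $\zeta$ of
$\ov{\cT}{}^k(u)$.

Finally, the definition of the double polynomials gives
\[
\AG_w(Z;X,Y)=\sum_{\tau^{-1}\circ w'=w}(-1)^{\ell(\tau)+\ell(w')-\ell(w)}\,
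\AG_\tau(Y)\,\AG_{w'}(Z;X),
\]
where $\tau$ is a permutation and $\AG_\tau(Y)$ is as in (\ref{defG}).
Since $w'$ and $\tau$ are right factors of $w$ and $w^{-1}$, they are
compatible with $\fa$ and $\fb$, respectively. Apply (\ref{single}) to
$w'$ and Lemma \ref{typeA} to $\tau$.
\end{proof}

\begin{example}
In type C, let $w=3\,\ov{1}\,4\,2$ and $\fa : 1<3$, so that $k=1$. The
edges of $\ov{\cT}{}^1(w)$ are
\begin{gather*}
3\,\ov{1}\,4\,2\ \longrightarrow\ 3\,\ov{2}\,1,\ \ 3\,2\,\ov{1},\ \
3\,\ov{2}\,\ov{1},\ \ 3\,1\,\ov{2},\ \ 3\,\ov{1}\,\ov{2}\,;\\
3\,2\,\ov{1}\ \longrightarrow\ 3\,\ov{2}\,1,\ \ 1\,\ov{3}\,2,\ \ 2\,\ov{3}\,1\,;
\qquad
3\,1\,\ov{2}\ \longrightarrow\ 2\,\ov{3}\,1\,;
\qquad
3\,\ov{1}\,\ov{2}\ \longrightarrow\ 2\,\ov{3}\,\ov{1}.
\end{gather*}
The tableau $U_1$ is either empty, with $u=w$, or a single box
containing $3$, with $u=w$ or $u=3\,\ov{1}\,2$. Write $G\Theta_\la$ for
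$\AG_\zeta(Z;X)$, where $\la$ is the $1$-strict partition attached to
$\zeta$ in \cite{T3}. With $g:=G_1(x_2,x_3)$, we obtain
\[
\AG_w(Z;X)=g\,G\Theta_{21}+(1+\be g)\bigl(2\,G\Theta_{31}+G\Theta_4
+\be\,G\Theta_{32}+2\be\,G\Theta_{41}+\be^2G\Theta_{42}\bigr).
\]
\end{example}

\subsection{Degeneracy loci}

Let $G$ be ${\rm Sp}_{2n}$, ${\rm SO}_{2n+1}$, or ${\rm SO}_{2n}$.
Identities in $T$-equivariant $K$-theory may be checked at the fixed
points, so passing from the spin groups to these causes no difficulty.
For $0\leq k<n$, let $\fX^k$ be the Grassmannian of isotropic subspaces
of dimension $n-k$; in type D with $k=0$, we take the component which
contains the span of the weight vectors $\ve_1,\ldots,\ve_n$. The
stabilizer of the span of the weight vectors $-\ve_1,\ldots,-\ve_n$
contains $B^-$ and has Levi factor $\GL_n$.

\begin{lemma}
\label{theta}
For each $k$-Grassmannian $\zeta\in W_\infty$, there is a unique class
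$G\Theta_\zeta\in K_{\GL_n}(\fX^k)$ whose restriction to the fixed point
indexed by any $v\in W_n$ is $\AG_\zeta(Z;X)|_v$.
\end{lemma}
\begin{proof}
Choose $N\geq n$ with $\zeta\in W_N$. For $\be=-1$ we have
$(1+y\pi_i)^{-1}=1-y(1-y)^{-1}\pi_i$. Inverting the factors $A'_i(y_i)$
in the definition of the double polynomials, we see that
$\AG_\zeta(Z;X)$ is a combination of the $\AG_{\zeta'}(Z;X,Y)$ for right
factors $\zeta'$ of $\zeta$, with coefficients in $\Z[(1-y_i)^{\pm1}]$.
These $\zeta'$ are $k$-Grassmannian, so $(*)$ produces a torus
equivariant class on the Grassmannian for rank $N$. Its restriction to
$\fX^k$ and to $T$ has the required values at the fixed points.

These values show that the class is invariant under the Weyl group $S_n$
of $\GL_n$. The module $K_T(\fX^k)$ is free over $R(T)$ and equals
$R(T)\otimes_{R(\GL_n)}K_{\GL_n}(\fX^k)$ \cite[Sec.\ 6.1]{CG}, so its
$S_n$-invariant part is $K_{\GL_n}(\fX^k)$.
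\end{proof}

Let $\fX$ be a smooth quasi-projective variety, and $V$ the symplectic
or orthogonal vector bundle associated to a principal $G$-bundle on
$\fX$. Assume that $a_p,b_q<n$, and that we are given two flags of
isotropic subbundles
\[
E_0\supset E_1\supset\cdots\supset E_p
\quad\text{and}\quad
F_0\supset F_1\supset\cdots\supset F_q
\]
of $V$, where $E_j$ has rank $n-a_j$ and $F_j$ has rank $n-b_j$. In type
D with $k=0$, assume that the fibers of $E_0\cap F_0$ have even
dimension. Let $P\supset B$ and $P'\supset B^-$ be the stabilizers of
flags of these two kinds. The flag $F_\bullet$ reduces the structure
group of $V$ to $P'$, and $E_\bullet$ is a section of the associated
$G/P$-bundle. This defines a pullback map $K_{P'}(G/P)\to K(\fX)$. In
the same way, the pair $(E_0,F_0)$ alone defines a pullback
$G\Theta_\zeta(E_0,F_0)\in K(\fX)$ of the class in Lemma \ref{theta}.

Suppose that $w\in W_n$ is compatible with $\fa$ and $w^{-1}$ is
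compatible with $\fb$. Then the Schubert variety $\ov{B^-wP/P}$ is
stable under $P'$. Its scheme-theoretic preimage is the {\em degeneracy
locus} $\Omega_w\subset\fX$.

\begin{cor}
\label{loci}
If $\Omega_w$ has pure codimension $\ell(w)$ in $\fX$, then
\begin{align*}
[\cO_{\Omega_w}]=\sum(-1)^{\ell(\zeta)+|\bU|+|\bU'|-\ell(w)}\,&
G\Theta_\zeta(E_0,F_0)\\
&\times\prod_{j=1}^pG_{\sh(U_j)}(E_{j-1}/E_j)
\prod_{j=1}^qG_{\sh(U'_j)}(F_{j-1}/F_j)
\end{align*}
in $K(\fX)$, where the sum is as in Theorem {\em \ref{split}}.
\end{cor}
\begin{proof}
Consider first the universal case in $K_{P'}(G/P)$, a ring which embeds
in $K_T(G/P)$. At the fixed point $vP$, the bundle $E_{j-1}/E_j$ has
weights $v\ve_i$ for $a_{j-1}<i\leq a_j$, while $F_{j-1}/F_j$ has
weights $-\ve_i$ for $b_{j-1}<i\leq b_j$. By $(*)$ and Lemma
\ref{theta}, the asserted identity restricts at $vP$ to the result of
applying $|_v$ to (\ref{spliteq}). It therefore holds in $K_{P'}(G/P)$.
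Schubert varieties are Cohen--Macaulay and $\Omega_w$ has the expected
codimension, so the pullback of $\cO^w$ to $\fX$ is $[\cO_{\Omega_w}]$.
\end{proof}

\end{document}
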